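# Synthesising Liveness for Collaborative Processes with Delegation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether the open decisions in an acyclic network of session processes with delegation can be resolved so that no thread is locked and every request receives its response. When they can, finite memory suffices. This follows from a general theorem: distributed synthesis with causal memory is decidable for networks whose communication tree is rewired at run time, against every ω-regular specification that is invariant under reordering of independent steps. The proof gives a sound and complete typing system whose derivations yield implementations. The theorem also gives decidability for fixed architectures with cycles, including all those whose biconnected components have at most four processes.

## 1. Introduction

Session types describe the protocols of communicating processes, and in their usual form they guarantee safety [13, 23]. Debois, Hildebrandt, Slaats and Yoshida [5] added liveness: a label in a type may *request* other labels, which must be selected later. Their typing system ensures that these responses occur, provided the process is lock-free. They leave out *delegation*, the passing of a session from one process to another, and they identify the obstacle: an obligation might be passed on forever and never met.

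A typing system of this kind judges a finished process. The designer of a collaboration faces an earlier question. Some decisions are taken by customers or dictated by data, and the others are still open. Can the open decisions be made so that the collaboration is live?

For example, suppose that a buyer's checkout requests an invoice. The shop can send the invoice itself or delegate the buyer's session to a depot, which may delegate it back. Whoever holds the session may be too busy to serve it. In a larger network each participant must decide when to serve and when to delegate, although none of them sees the global state.

This is a problem of distributed synthesis. We let participants attach any information they have to their messages and acknowledgements, which is known as *causal memory*. Even so, the problem is undecidable in general [11]. The known results for acyclic networks [9, 15, 18] fix the tree and remove its leaves one at a time. With delegation there is no fixed leaf to remove: a leaf can become the centre, and any two participants can become neighbours.

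Our contributions are the following.

- We prove that synthesis with causal memory is decidable for *mobile trees*, in which each synchronisation may rewire the tree among its participants. The specification may be any ω-regular property invariant under reordering, and finite-memory strategies suffice (Theorem 4.2).
- We deduce that the existence of a live, lock-free implementation is decidable for acyclic session networks with delegation (Theorem 3.2).
- We give a compositional typing system that is sound and complete for the existence of an implementation (Propositions 6.1 and 6.2).
- We deduce decidability for a class of fixed architectures that contains the acyclic, series-parallel and four-process ones, and is closed under gluing at a process (Theorem 7.1).

*Related work.* Type systems for lock-freedom and fair termination [4, 19], and recent accounts of multiparty liveness [14, 20], verify given processes or types. Work on realisability [16] asks whether all the behaviours of a global protocol can be reproduced locally. Neither line resolves choices against an adversary. Synthesis from Live Sequence Charts does, but its distributed version is undecidable [1], as is the classical synchronous problem [21].

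With causal memory, the closest results concern fixed trees. Genest, Gimbert, Muscholl and Walukiewicz treat reachability objectives [9]. Muscholl and Walukiewicz treat local ω-regular objectives [18]. Lehaut, Muscholl and Piterman allow synchronisations on connected parts of the tree [15]. We take from [9, 18] the idea that a subsystem commits in advance to a set of outcomes for its next synchronisation. What is new is that our commitments are nested and belong to channel ends, so that they survive rewiring. They also describe subsystems that never synchronise again, which is what global objectives require.

Hausmann, Lehaut and Piterman [12] study the distribution of languages over reconfigurable trees, a problem with no adversary. Other decidable cases are series-parallel alphabets with reachability-type objectives [8], decomposable games with termination objectives, which include four-process games [10], connectedly communicating processes [17], and Petri games with one environment token [7]. We do not claim to subsume the general classes of [7, 10, 17]. We know of no earlier decidability theorem for distributed synthesis with channel passing.

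*Overview of this paper.* Sections 2 and 3 define processes, strategies and types with responses. Section 4 introduces mobile trees and states the main theorem. Section 5 gives the typing system, and Section 6 proves it sound and complete. Section 7 treats fixed architectures with cycles, and Section 8 concludes.

## 2. Process Terms and Semantics

A channel $c$ has two *ends* $c^+$ and $c^-$, and $\bar k$ is the end opposite to $k$. In the following grammar $k$ and $h$ are ends or variables.

$$P ::= k!l.P \mid k?\{l_i.P_i\}_{i\in I} \mid k!\langle h\rangle.P \mid k?(x).P \mid \mathbf 0 \mid Z[\tilde k] \mid P\sqcap Q \mid P\,\square\, Q$$

The prefixes select a label, branch on a label, delegate an end and receive an end. Recursion uses finitely many definitions $Z[\tilde x]=P$. The choice $\sqcap$ is made by the environment and stands for a test on data. The choice $\square$ is an open decision.

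A *network* consists of finitely many *threads* and channels. A thread is a term together with the ends it owns, and every end has exactly one owner. A thread on its own can unfold a definition or resolve a choice. The owners of $k$ and $\bar k$ can take the joint steps

$$k!l_j.P \parallel \bar k?\{l_i.Q_i\}_{i\in I}\;\to\; P\parallel Q_j, \qquad\qquad k!\langle h\rangle.P\parallel \bar k?(x).Q\;\to\; P\parallel Q\{h/x\}.$$

In the second step the sender must own $h\neq k$, and ownership of $h$ passes to the receiver.

A network is *acyclic* if the multigraph whose vertices are its threads and whose edges are its channels is a forest. This is the topology enforced by session types based on linear logic [3, 22].

**Example 2.1.** The scenario of the introduction has the three threads

$$k^-!\mathsf{CO}.\,k^-?\{\mathsf{SI}.\mathbf 0\},\qquad k^+?\{\mathsf{CO}.\mathit{Hold}[k^+,c^+]\},\qquad \mathit{Wait}[c^-],$$

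where $\mathsf{CO}$ is checkout, $\mathsf{SI}$ is the invoice, and

$$\begin{aligned}
\mathit{Hold}[x,y]&=\mathit{Pass}[x,y]\sqcap\big((x!\mathsf{SI}.y!\mathsf{done}.\mathbf 0)\,\square\,\mathit{Pass}[x,y]\big),\\
\mathit{Pass}[x,y]&=y!\mathsf{pass}.y!\langle x\rangle.\mathit{Wait}[y],\\
\mathit{Wait}[y]&=y?\{\mathsf{done}.\mathbf 0,\ \mathsf{pass}.y?(x).\mathit{Hold}[x,y]\}.
\end{aligned}$$

The left branch of $\sqcap$ means that the holder is busy. ∎

We give the semantics in a general form, which is used throughout.

**Definition 2.2.** A *plant* has a finite set $\mathbb P$ of processes, a finite set of local states and an initial state for each process, and a finite set of *actions*. An action $a$ has:

- a nonempty domain $\mathrm{dom}(a)\subseteq\mathbb P$;
- a tuple $\mathrm{pre}(a)$ of local states for its domain;
- a nonempty set $\mathrm{post}(a)$ of such tuples, its *results*.

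The action is *enabled* when its domain is in state $\mathrm{pre}(a)$. A *move* $(a,r)$, with $r\in\mathrm{post}(a)$, then replaces this tuple by $r$. A *run* is a finite or infinite sequence of moves from the initial state.

The environment chooses which enabled action occurs, and the system chooses its result. A network is a plant whose processes are its threads. The choice $\sqcap$ gives two actions with one result each, and $\square$ gives one action with two results. There are finitely many local states because there are finitely many subterms and ends.

In the control problems of [9, 11, 18], each process permits a set of controllable actions. That is the special case in which the permitted set is part of the local state.

The *causal order* of a run is the least partial order that puts each move before all later moves whose domains meet its own. Two runs are *equivalent* if their labelled causal orders are isomorphic. The *past* of an action $a$ after a finite run $\rho$ is the labelled order formed by the moves of $\rho$ that involve a process of $\mathrm{dom}(a)$, together with their causal predecessors.

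**Definition 2.3.** A *strategy* $\sigma$ chooses a result $\sigma(\rho,a)$ for each finite run $\rho$ and each action $a$ enabled after it. The choice may depend only on $a$ and its past. A *$\sigma$-run* is a run whose results are all chosen by $\sigma$.

A strategy has *finite memory* if it can be computed as follows. Each process keeps a value from a finite set. The result of an action, and the new values of its participants, are functions of the action and their old values.

In a network, finite memory means that a message carries the sender's value and an acknowledgement carries the receiver's.

A set of finite and infinite words is *regular* if it is the union of a regular and an ω-regular language. A set of words over moves is *closed* if it is invariant under equivalence. The set of $\sigma$-runs is closed. We say that $\sigma$ *enforces* $O$ if every $\sigma$-run belongs to $O$.

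For a finite $\sigma$-run $\rho$ and $Y\subseteq\mathbb P$, the *residual* of $\sigma$ on $Y$ after $\rho$ is the strategy $(\rho',a)\mapsto\sigma(\rho\rho',a)$, for runs $\rho'$ and actions $a$ within $Y$. We use the following fact repeatedly.

> **Locality.** Extending $\rho$ by moves that involve no process of $Y$ does not change the residual on $Y$.

Indeed, such moves are not in the past of any action of a subsequent run within $Y$.

## 3. Session Types with Responses

We add delegation to the types of [5]. Here each $L_i$ is a set of labels.

$$T,U ::= \oplus\{l_i[L_i].T_i\}_{i\in I}\mid \&\{l_i[L_i].T_i\}_{i\in I}\mid\ !U.T\mid\ ?U.T\mid \mu t.T\mid t\mid\mathsf{end}$$

In a *typed network*, each thread also records a type for each end it owns. A communication advances the types of the two ends used, and a delegated end keeps its type. Only steps allowed by the types are taken. For a network that is well typed in the standard sense [13, 23], this excludes no step. Types are regular trees, so a typed network is again a plant.

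A move that selects $l$ *responds* with $l$. It *requests* the labels attached to $l$ in the types of the two ends. Other moves make no requests or responses.

**Definition 3.1.** A run is:

- *maximal* if no action is enabled from some point on while none of its processes moves again;
- *lock-free* if every thread either reaches $\mathbf 0$ or moves infinitely often;
- *live* if, whenever a move requests $l$, some later move responds with $l$.

In our calculus an enabled communication stays enabled until it occurs. Maximality is therefore the counterpart of the weak fairness used in [5].

**Theorem 3.2.** *Given an acyclic typed network and closed regular sets $A$ and $G$, it is decidable whether there is a strategy all of whose maximal runs in $A$ are lock-free, live and in $G$. If there is one, a finite-memory one can be computed.*

The set $G$ holds further requirements and $A$ holds assumptions. For instance, a bounded loop in the style of [5] can be modelled by a recursion whose exit is chosen by $\sqcap$, with the assumption that it is not iterated forever. The strategy is then not told the bound in advance.

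**Example 3.3.** In Example 2.1, give $k^+$ the type $\&\{\mathsf{CO}[\{\mathsf{SI}\}].\oplus\{\mathsf{SI}.\mathsf{end}\}\}$. No strategy ensures liveness, since the environment can keep both holders busy and have the obligation delegated forever. If $A$ excludes the runs in which the holder is always busy, then invoicing at the first opportunity is a solution. ∎

Liveness is not a closed property, so we need the following observation.

**Lemma 3.4.** *The set of runs all of whose equivalent runs are live is closed and regular.*

*Proof.* It is closed by definition. We claim that a run lies outside it exactly when some move $x$ requests a label $l$ such that only finitely many moves respond with $l$, and none of them is strictly after $x$ in the causal order.

If some equivalent run has no response to $l$ after $x$, these conditions clearly hold. Conversely, suppose they hold. The responses other than $x$, with their causal predecessors, form a finite set that does not contain $x$. Scheduling this set first gives an equivalent run that is not live.

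An automaton can guess $x$ and $l$ and check the conditions, by tracking which processes have made a move causally after $x$. ∎

## 4. Mobile Trees

Fix a finite set of *links*, each with two ends $f$ and $\bar f$. Suppose that every local state of a plant *holds* a set of ends, never both ends of one link.

A tuple of local states for $X\subseteq\mathbb P$ is a *tree* if no end is held twice and the links with both ends held form a tree on $X$. These are its *inner* links. The other ends that it holds form its *border*.

**Definition 4.1.** A plant is a *mobile tree* if:

1. its initial state is a tree with empty border;
2. for every action $a$, the tuple $\mathrm{pre}(a)$ and all results of $a$ are trees holding the same set of ends.

An action, and each of its moves, *uses* the inner links of $\mathrm{pre}(a)$.

Thus an action synchronises a connected group of processes, which may rearrange their inner links and redistribute their border ends. Contracting the group to one vertex gives the same graph before and after the move. Hence every reachable state is a tree. If no end ever changes hands, we obtain the fixed architectures of [15, 18].

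**Theorem 4.2.** *Given a mobile tree and a closed regular set $O$, it is decidable whether some strategy enforces $O$. If one does, a finite-memory one can be computed.*

*Proof of Theorem 3.2 from Theorem 4.2.* Take the channels as links, and add unused links to connect the forest. Keep only the actions whose precondition is a tree. A selection moves no end, and a delegation moves one border end between two adjacent threads. So this is a mobile tree, and the discarded actions are never enabled.

Let $O$ consist of the runs that are not maximal, or are not in $A$, or are lock-free, in $G$ and in the set of Lemma 3.4. This set is closed and regular. Since $A$, maximality and the set of $\sigma$-runs are closed, $\sigma$ enforces $O$ exactly when it has the property required in Theorem 3.2. ∎

### 4.1. A normal form

An *idle action* is an action of a single process whose only result leaves the state unchanged. A run is *busy* if every process moves infinitely often. Write $\mathrm{Inf}(\rho)$ for the set of moves that occur infinitely often in $\rho$. For a family $W$ of sets of moves, a strategy is *$W$-good* if $\mathrm{Inf}(\rho)\in W$ for all its busy runs $\rho$.

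We use the theorem of Diekert and Muscholl [6] in the following form. Call two moves *dependent* if their domains meet. For every closed regular $O$ one can construct a deterministic device with one finite-valued *cell* for each move, with two properties.

- When $m$ occurs, its cell is updated as a function of the cells of the moves dependent on $m$.
- Membership in $O$ is determined by which moves occur infinitely often and by which values each cell holds infinitely often or finally.

**Lemma 4.3.** *From a mobile tree and a closed regular $O$, one can compute a family $W$ and a mobile tree with an idle action at every local state, such that $O$ can be enforced in the first tree if and only if the second has a $W$-good strategy. A finite-memory $W$-good strategy yields a finite-memory strategy enforcing $O$.*

*Proof.* Let each process store the cells of the moves that involve it. Every move dependent on $m$ shares a process with $m$, so the participants of $m$ can update its cell. Their stored values are determined by the past of the action. This product therefore has the same runs and strategies as before.

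Now add idle actions. For a busy run $\rho$, the set $\mathrm{Inf}(\rho)$ shows which proper moves recur and which values they write. It also shows the eventual values of all other cells. So it determines whether $\rho$, with its idle moves erased, is in $O$. Define $W$ accordingly.

A strategy enforcing $O$ becomes $W$-good by ignoring idle moves. Conversely, use a $W$-good strategy on runs without idle moves. Such a run can be made busy by inserting idle moves after the last move of each process that stops. This changes the past of no proper move, so the run is in $O$. ∎

From now on the mobile tree has this normal form. We also let one process hold, in all its states, an extra end $e_0$ whose opposite is held by nobody.

### 4.2. Branches

An *$(X,e)$-branch* is a tree over $X$ with border $\{e\}$. The holder of $e$ is its *head*, and we regard the branch as hanging from the head. Every process then heads a sub-branch, whose border is the *upward end* of that process. The initial state $t_0$ is a $(\mathbb P,e_0)$-branch. A *run of a branch* is a run from that branch with all domains in $X$. Strategies and busy runs of a branch are defined accordingly.

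The *top* of an enabled action is its participant nearest to the head. The upward end of the top is in the border of the action. The other border ends are the action's *lower ends*.

A move that does not use a link has its domain on one side of that link. It leaves each side with the same processes and the same end of the link. So a sub-branch keeps its processes and its border for as long as its link is unused, although its head may change.

Consider an infinite run of an $(X,e)$-branch in which infinitely many moves involve the current head. Call an inner link *quiet* if it is used only finitely often. Fix a time $\theta$ after which no quiet link is used, and define:

- $F$, the set of upper ends of the quiet links that have no quiet link above them at time $\theta$;
- $Y_f$, for $f\in F$, the set of processes below $f$;
- the *core* $C=X\setminus\bigcup_{f\in F}Y_f$.

**Lemma 4.4.** *After time $\theta$ the following hold.*

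1. *The head is in $C$, and each move lies within $C$ or within one $Y_f$.*
2. *Each link joining two core processes is used infinitely often, by core moves. Every core process moves infinitely often.*
3. *Each $f\in F$ is a lower end of infinitely many core moves. Every other lower end of a core move belongs to a link joining two core processes.*

*Proof.* Item 1 holds because the links of $F$ are no longer used. It follows that the core always holds the same ends, so its set of inner links is constant. None of these links is quiet, by the choice of $F$.

If $C$ has one process, that process is the head and moves infinitely often. Otherwise every core process always holds an end of an inner link of the core. If it stopped moving, that link would be quiet. This proves item 2.

The border of the core is $F\cup\{e\}$, and the holder of each $f\in F$ always moves again. This gives item 3. ∎

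## 5. Typing System for Liveness

The type of a branch will be called a *contract*. It describes the branch for as long as its border link is unused, and has two components. The first lists what the parent may find on next meeting the head. The second lists what may happen if they never meet again.

A *report* is either a move or a pair $(f,\Lambda)$, where $f$ is an end and $\Lambda$ is a family of sets of moves. The pair is a claim about the branch below $f$: if left alone, it will have its set of recurring moves in $\Lambda$. There are finitely many reports.

**Definition 5.1.** We define views and contracts by induction on $|X|$.

- An *$(X,e)$-view* is a triple $(p,s,(\Sigma_f)_f)$. Here $p\in X$, and $s$ is a state of $p$ holding $e$. Each other end $f$ of $s$ is *labelled* by an $(X_f,\bar f)$-contract $\Sigma_f$, and the sets $X_f$ partition $X\setminus\{p\}$.
- An *$(X,e)$-contract* is a pair $(V,\Lambda)$, tagged with $(X,e)$. Here $V$ is a set of pairs $(M,v)$, with $M$ a set of reports and $v$ an $(X,e)$-view, and $\Lambda$ is a family of sets of moves.

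By induction, there are finitely many views and contracts.

**Definition 5.2.** Let $R$ be a set of reports and $I$ the set of moves in $R$. Call a pair $(f,\Lambda')\in R$ *standing* if no move of $I$ uses the link of $f$. We say that $R$ *meets* $\Lambda$ if, however one member of $\Lambda'$ is chosen for each standing pair $(f,\Lambda')$, the union of $I$ with the chosen sets belongs to $\Lambda$.

**Lemma 5.3.** *In the situation of Lemma 4.4, suppose that each core move after $\theta$ issues as reports itself and one pair $(f,\Lambda')$ for each of its lower ends $f$. Suppose that for each $f\in F$ the family issued is always the same, say $\Lambda_f$.*

*Let $R$ be the set of reports issued infinitely often by core moves, and $I$ the set of core moves occurring infinitely often. Then $R$ meets $\Lambda$ if and only if*

$$I\cup\bigcup_{f\in F}J_f\in\Lambda\quad\text{for all choices of } J_f\in\Lambda_f .$$

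*Proof.* The moves in $R$ are those of $I$. By items 2 and 3 of Lemma 4.4, the standing pairs are exactly the pairs $(f,\Lambda_f)$ with $f\in F$. ∎

We next define, by induction on $|X|$, when an $(X,e)$-view $v$ *honours* an $(X,e)$-contract $\Sigma=(V,\Lambda)$, written $v\vdash\Sigma$. The definition uses a game of perfect information between Environment and System. The game follows the end $e$, whichever process holds it.

Positions are pairs $(M,v)$ of a set of reports and an $(X,e)$-view. A round from $(M,v)$, where $v$ has process $p$ and state $s$, has three stages.

**Challenge.** Environment chooses an action $a$ whose domain $K$ contains $p$, such that $\mathrm{pre}(a)_p=s$ and $e$ is in the border of $\mathrm{pre}(a)$. Hang $\mathrm{pre}(a)$ from $p$, and put $v_p=v$.

Environment then works downwards through $K\setminus\{p\}$. Suppose that $q$ is attached to its parent $q'$ through the end $f$ held by $q'$. Environment chooses a pair $(M_q,v_q)$ from the first component of the label of $f$ in $v_{q'}$. The view $v_q$ must have process $q$ and state $\mathrm{pre}(a)_q$.

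After this, every lower end $f$ of $a$ has a label $(V_f,\Lambda_f)$ in one of the views $v_q$, $q\in K$. The set $K$ and the process sets of these labels partition $X$.

**Reply.** System chooses a result $r\in\mathrm{post}(a)$. Let $p'$ hold $e$ in $r$, and hang $r$ from $p'$. System also chooses a contract $\Sigma_q$ for each $q\in K\setminus\{p'\}$.

For $q\in K$, let $w_q$ be the view with process $q$ and state $r_q$ in which lower ends of $a$ keep their labels, and an end leading to a child $q''\in K$ is labelled $\Sigma_{q''}$. The reply is *legal* if, for every $q\ne p'$, the contract $\Sigma_q$ has the same tag as $w_q$ and $w_q\vdash\Sigma_q$. These judgements concern proper subsets of $X$, so they are already defined.

**Update.** The move $(a,r)$ *issues* itself and the pairs $(f,\Lambda_f)$ for its lower ends. The round *emits* the set $N$ consisting of these reports and those in $\bigcup_{q\ne p}M_q$. The next position is $(M\cup N,w_{p'})$.

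System wins a play if all of the following hold:

- it always has a legal reply;
- every position belongs to $V$;
- if the play is infinite, the set of reports emitted infinitely often meets $\Lambda$.

We put $v\vdash\Sigma$ if System has a winning strategy from $(\emptyset,v)$.

The typing system has one rule. For a branch $t$ with head $p$ in state $s$, let $t_f$ be the sub-branch below each end $f$ of $s$ other than the border. The rule is

$$\frac{t_f\rhd\Sigma_f\ \text{ for all } f\qquad\quad (p,s,(\Sigma_f)_f)\vdash\Sigma}{t\rhd\Sigma}.$$

**Lemma 5.4.** *The judgements $v\vdash\Sigma$ and $t\rhd\Sigma$ are decidable. If $v\vdash\Sigma$, a finite-memory winning strategy for System can be computed.*

*Proof.* We use induction on $|X|$. Once the smaller judgements are known, the game has a computable finite arena and an ω-regular winning condition. By the Büchi–Landweber theorem [2], the winner of such a game is computable, as is a finite-memory winning strategy. There are finitely many ways to apply the typing rule to a given branch. ∎

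## 6. Liveness

We first turn a typing into a distributed strategy, by running one game for each link. We then extract a typing from an arbitrary strategy. Theorem 4.2 follows by combining the two.

### 6.1. Soundness

**Proposition 6.1.** *From a derivation of $t_0\rhd(V,\Lambda)$ one can compute a finite-memory $\Lambda$-good strategy.*

*Proof.* Fix a finite-memory winning strategy of System for each valid judgement $v\vdash\Sigma$.

*The strategy.* Each process $q$ stores a contract $\Sigma_q$, a position $(M_q,v_q)$ of the game for $\Sigma_q$, and the winning strategy in use together with its memory. We call this the game of the upward end of $q$. We maintain three invariants.

1. The tag of $\Sigma_q$ consists of the processes and the border of the sub-branch headed by $q$. The view $v_q$ has process $q$ and the current state of $q$.
2. The position has been reached by following the winning strategy. In particular it lies in the first component of $\Sigma_q$.
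3. If an end of $q$ leads to a child $q''$, its label in $v_q$ is $\Sigma_{q''}$.

The derivation provides initial values, with every $M_q$ empty.

Suppose that an action $a$ occurs. Its participants find its top $p$ from their tags. By the invariants, $a$ and the positions of the other participants form a challenge in the game stored by $p$. The winning strategy gives a legal reply, and we use its result as the result of $a$.

The game stored by $p$ advances by this round and passes to $p'$, the new holder of the same upward end. The games of the links used by $a$ end. Each participant $q\ne p'$ starts a new game at $(\emptyset,w_q)$, for the contract chosen for it in the reply. This is possible because the reply is legal.

The invariants are preserved, since the branch below $p'$ has the processes formerly below $p$, and the lower ends of $a$ keep their branches and their labels. Only the participants' memories are read or written. We have therefore defined a finite-memory strategy.

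*Correctness.* Fix a busy run of this strategy. We prove the following claim by induction on $|X|$.

> Suppose that, from some time on, $e$ is the border of a sub-branch over $X$ and its link is unused. Let $(V_e,\Lambda_e)$ be its contract. Then the set of moves within $X$ that occur infinitely often belongs to $\Lambda_e$.

The case $e=e_0$ proves the proposition.

The game of $e$ never ends. Every move of the current head is a round of it, so the play is infinite. Apply Lemma 4.4 to the moves within $X$. For each $f\in F$, the contract below $f$ is constant after $\theta$. Let $\Lambda_f$ be its second component. By invariant 3, a core move with lower end $f$ issues $(f,\Lambda_f)$.

We show that a report is emitted infinitely often in the game of $e$ exactly when it is issued infinitely often by core moves.

Consider a report issued by a core move after $\theta$. It is emitted and stored in the game of the upward end of that move's top. If this end is not $e$, its link joins two core processes. That link is used again by a core move. The report is then emitted and stored in the game of a strictly larger branch. After fewer than $|X|$ such transfers it is emitted in the game of $e$.

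Conversely, every emission in the game of $e$ traces back to the issue of that report. Each issue accounts for at most one such emission, because a game passes on its stored reports only when it ends, and new games start with none. Reports issued within some $Y_f$ after $\theta$ never reach the game of $e$, and there are only finitely many issues before $\theta$. This proves the equivalence.

System wins the play, so this set of reports meets $\Lambda_e$. By the induction hypothesis, the set $J_f$ of recurring moves within $Y_f$ belongs to $\Lambda_f$. Lemma 5.3 gives $I\cup\bigcup_{f\in F}J_f\in\Lambda_e$, and this union is the set of recurring moves within $X$. ∎

### 6.2. Completeness

Let $\sigma$ be a strategy for an $(X,e)$-branch $t$. After a finite $\sigma$-run, the branch and each of its sub-branches have a current state and a residual strategy. We attach the following objects to $(t,\sigma)$, by induction on $|X|$.

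- $\Lambda(t,\sigma)$ is the family of sets $\mathrm{Inf}(\rho)$, where $\rho$ ranges over the busy $\sigma$-runs of $t$.
- In a $\sigma$-run, a move *issues* itself and, for each lower end $f$, the pair $(f,\Lambda(t',\sigma'))$. Here $t'$ and $\sigma'$ are the branch below $f$ and its residual just after the move. We write $\mathrm{rep}(\rho)$ for the set of reports issued along a finite run $\rho$.
- The *canonical view* consists of the head and its state, with each end other than $e$ labelled by the canonical contract of the branch below it.
- The *canonical contract* is $(V,\Lambda(t,\sigma))$. Here $V$ consists of the pairs $(\mathrm{rep}(\rho),v)$, where $\rho$ is a gathered $\sigma$-run and $v$ is the canonical view of the state and residual after $\rho$.

A finite run is *gathered* if each of its moves equals or causally precedes a move involving the process that is head after the run. The empty run is gathered.

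**Proposition 6.2.** *The canonical view of $(t,\sigma)$ honours its canonical contract $\Sigma$. Consequently $t\rhd\Sigma$.*

*Proof.* We use induction on $|X|$. The second statement follows from the first, the induction hypothesis and the typing rule.

System maintains a gathered $\sigma$-run $\rho$ such that the current position consists of $\mathrm{rep}(\rho)$ and the canonical view after $\rho$. Initially $\rho$ is empty. Such positions belong to $V$ by definition.

*Answering a challenge.* Suppose that Environment chooses $a$, with domain $K$ and top $p$, and pairs $(M_q,v_q)$. Treat the processes $q\in K\setminus\{p\}$ from the top down.

The pair $(M_q,v_q)$ comes from a label that is the canonical contract of a current sub-branch. So that sub-branch has a gathered run $\rho_q$, following its residual, which issues exactly $M_q$ and ends with canonical view $v_q$. Append $\rho_q$ to the run built so far.

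The labels in $v_q$ are now the canonical contracts of the branches below $q$. The participants treated earlier have not moved. By locality, the labels of all sub-branches disjoint from this one remain canonical. We can therefore continue downwards, and when all $q$ have been treated, $a$ is enabled.

System chooses the result $r$ prescribed by $\sigma$ and appends $(a,r)$. For each $q\in K\setminus\{p'\}$ it chooses the canonical contract of the sub-branch now headed by $q$. By locality, the labels of the lower ends of $a$ are still canonical. Hence every $w_q$ is a canonical view, and the reply is legal by the induction hypothesis.

The reports issued by a move depend only on the move and on the branches below its lower ends, with their residuals. So the round emits exactly the reports issued in the appended segment.

The extended run is gathered. The old moves lead causally to a move of $p$, and those of $\rho_q$ lead to a move of $q$. All of these precede $(a,r)$, which involves the new head.

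*Infinite plays.* An infinite play produces an infinite $\sigma$-run $\rho_\infty$ in which the head moves infinitely often. Apply Lemma 4.4 to it.

No move within a set $Y_f$ occurs after $\theta$. All causal successors of such a move would lie within $Y_f$, whereas the move belongs to a gathered prefix whose head is in the core.

By locality, the residual on each $Y_f$ is therefore constant after $\theta$. So is the family $\Lambda_f$ issued for $f$. The reports emitted infinitely often are those issued infinitely often by core moves, and Lemma 5.3 applies.

Choose any sets $J_f\in\Lambda_f$. For each $f$ there is a busy run of the branch below $f$ that follows its residual and has $J_f$ as its set of recurring moves. Interleave these runs with the part of $\rho_\infty$ after $\theta$. They involve pairwise disjoint sets of processes, so no move changes its past, and the result is a $\sigma$-run. It is busy by Lemma 4.4(2). Its set of recurring moves is $I\cup\bigcup_f J_f$, which therefore belongs to $\Lambda(t,\sigma)$. By Lemma 5.3, System wins. ∎

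### 6.3. Decidability

*Proof of Theorem 4.2.* Pass to the normal form of Lemma 4.3. We claim that a $W$-good strategy exists if and only if $t_0\rhd(V,\Lambda)$ for some contract with $\Lambda\subseteq W$.

If $\sigma$ is $W$-good, its canonical contract has this property by Proposition 6.2. Conversely, such a typing yields a finite-memory $W$-good strategy by Proposition 6.1. There are finitely many contracts, and Lemma 5.4 decides each of them. ∎

Each additional process adds one exponential to the number of contracts. For $n$ processes, the running time is thus bounded by a tower of exponentials of height $O(n)$ in the size of the normal form. No elementary bound is possible, because the problem is already non-elementary for fixed trees [9].

## 7. Fixed Architectures with Cycles

Mobility also helps with plants that have none. We simulate a cyclic architecture by a tree of auxiliary processes that is rewired on demand.

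The *communication graph* of a plant joins two processes if some action involves both. Its *blocks* are its biconnected components, counting bridges. A domain with at least two processes is a clique, so it lies in exactly one block. Let $\mathcal D_B$ be the family of these domains in block $B$.

A family of sets is *series-parallel* if it has one member, or splits into two series-parallel families in one of two ways:

- *parallel*: each member of the first is disjoint from each member of the second;
- *series*: each member of the first meets each member of the second.

**Theorem 7.1.** *Given a plant in which every $\mathcal D_B$ is series-parallel, and a closed regular set $O$, it is decidable whether some strategy enforces $O$.*

*Proof.* For each block, fix a binary decomposition tree of $\mathcal D_B$. Add a process, called a *hub*, for each node of this tree, and link the hubs as in the tree. Give each process of $B$ one link to a hub of $B$. Blocks and cut vertices form a forest, so these links do too. Add unused links between original processes to obtain a tree.

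Let $X_z$ be the union of the domains at or below a node $z$. Among the process links, hub $z$ will only hold those of $X_z$. The *default placement* of $z$ puts the hub ends of these links at $z$ if $z$ is a leaf or a series node. At a parallel node it combines the default placements of the two children. A series hub also records a *selected* child, or none. Initially we use the default placement of the root, with nothing selected.

The mobile tree has three kinds of action.

- Actions of a single original process are unchanged.
- An action with domain $D\in\mathcal D_B$ is joined by the hub of the leaf $D$. It requires all processes of $D$ to be linked to that hub.
- For a series node $z$ with child $z'$, a *switch* involves all hubs at or below $z$, and requires them to hold the links of $X_z$. Its only result selects $z'$ at $z$ and clears the selections below $z$. It gives the links of $X_{z'}$ the default placement of $z'$, and puts the other links of $X_z$ at $z$.

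Erasing switches and hubs maps runs of the mobile tree to runs of the plant, and preserves equivalence. So the inverse image $O'$ of $O$ is closed and regular. The past of an action in the erased run is determined by its past in the mobile tree. Hence a strategy enforcing $O$ gives one enforcing $O'$.

For the converse, we *lift* runs of the plant. Before a move with domain $D\in\mathcal D_B$, walk from the root to the leaf $D$. Perform a switch at each series node that does not select the next node of the walk. This is possible, and brings the links of $D$ to its leaf, because of the following invariant: if all series ancestors of $z$ select the child towards $z$, then the links of $X_z$ are held at or below $z$.

Swapping two adjacent moves with disjoint domains changes the lift only up to equivalence. This is clear if they are in different blocks or one of them involves a single process. Otherwise the lowest common ancestor $z$ of their leaves is a parallel node. The switches above $z$ are the same in both orders, and come first. The remaining switches for the two moves lie under different children of $z$. So the two remaining segments involve disjoint processes and commute.

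Let $\sigma'$ enforce $O'$. Define $\sigma(\rho,a)$ by applying $\sigma'$ after the lift of $\rho$ and the switches needed for $a$. By swaps, $\rho$ followed by a move of $a$ can be rearranged so that exactly the past of $a$ comes before that move, in any chosen linearisation. These swaps do not change the past of the lifted action. Hence $\sigma(\rho,a)$ depends only on $a$ and its past, and $\sigma$ is a strategy. Its runs lift to $\sigma'$-runs, so it enforces $O$.

The result now follows from Theorem 4.2. ∎

**Corollary 7.2.** *Synthesis with causal memory is decidable, for all closed regular objectives, on every architecture whose blocks have at most four processes.*

*Proof.* In such a block, two members of $\mathcal D_B$ are disjoint only if they are complementary pairs. So $\mathcal D_B$ is a series composition of single domains and parallel compositions of two domains. ∎

Theorem 7.1 also covers the series-parallel alphabets of [8], since a nonempty subfamily of a series-parallel family is series-parallel. Some restriction on blocks is necessary, since the problem is undecidable for six processes [11].

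## 8. Conclusion and Future Work

We have shown how to decide whether an acyclic collaboration with delegation has a live and lock-free implementation, and how to construct one. The decision procedure is a typing system whose types belong to channel ends and travel with them. The same theorem extends the decidable cases of synthesis with causal memory to changing topologies, global ω-regular objectives and trees of cyclic blocks.

The result has limits, which suggest further work.

- The number of threads is fixed, and data is abstracted to choices of the environment. It remains to find forms of unbounded thread creation for which finitely many contracts suffice.
- Information travels in both directions at a communication, and this cannot simply be dropped. Two threads that report in lockstep to a third, and hear nothing back, reproduce the undecidable architecture of [21]. One may ask which acknowledgements a given network needs.
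- Theorem 7.1 gives a sufficient condition, not a classification of the fixed architectures.
- Our actions may have many participants, but the roles of a multiparty session can communicate in cyclic patterns outside Theorem 7.1. Combining mobility with the method of [17] might cover more of them.
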